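\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Ques}{Question}
\newtheorem{Rem}{Remark}

\newcommand{\q}{\mathbb{Q}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Abelian Varieties and Chip-Firing Games]{Abelian Varieties over Finite Fields\\ as Critical Groups of Towers of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musiker showed that the critical groups of his $(q,t)$-wheel graphs behave like the groups of points of an elliptic curve, with rotation in the role of the Frobenius map. We extend his main theorem to towers of cyclic covers of digraphs, and we determine when the analogy becomes an isomorphism. Let $A$ be an abelian variety over $\f_q$, of characteristic $p$. Up to $p$-groups of bounded exponent, the Frobenius modules $A(\f_{q^k})$ are the critical groups of a tower if and only if the Frobenius eigenvalues satisfy an explicit positivity condition. Every elliptic curve over every finite field qualifies, except for $y^2+y=x^3$ over $\f_2$. When $q$ is large in terms of $\dim A$, we also obtain the groups $A(\f_{q^k})$ exactly, modulo one rational point.
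\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An algebraic curve and a finite graph each come with an abelian group of divisor classes. For the curve this is the Jacobian, and for the graph it is the critical group of the chip-firing game \cite{Biggs}. Over a finite field the Jacobian carries more structure, since its points over the extensions $\f_{q^k}$ form a system of finite groups on which the Frobenius map $\pi$ acts.

In \cite{Mus}, Musiker found such a system on the graph side. The critical groups of his wheel graphs $W_k(q,t)$ have a direct limit $K(\overline W(q,t))$, on which the rotation $\rho$ acts. His main result \cite[Theorem 8]{Mus} is that
$$|\Ker Cyc_d(\rho)|=WCyc_d(q,t),$$
where $Cyc_d$ is the $d$th cyclotomic polynomial and the right-hand side is defined by $|K(W_k(q,t))|=\prod_{d|k}WCyc_d(q,t)$. This parallels the formula $|\Ker Cyc_d(\pi)|=ECyc_d(q,N_1)$ for an elliptic curve with $N_1$ points. However, the two sides match only after the formal substitution $t=-N_1$, which no graph can realize. Musiker asked whether other families of varieties have Jacobians that correspond to critical groups \cite[Question 4]{Mus}.

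Here we allow arbitrary towers of cyclic covers $G_k$ of a digraph, and we ask for actual maps between the groups. Let $A$ be an abelian variety of dimension $g$ over $\f_q$, of characteristic $p$, with Frobenius eigenvalues $\alpha_i$, and put $\tau_k=1+\sum_i\alpha_i^{-k}$. Our main result, Theorem \ref{main}, says that there is a tower with surjections
$$K(G_k)\longrightarrow A(\f_{q^k})\qquad(k\ge1)$$
which respect the inclusions, carry $\rho$ to $\pi$, and have kernels killed by one fixed power of $p$, \emph{if and only if}
\begin{equation}\label{trace}
\tau_k\ge0,\quad\text{and}\quad \tau_k>0\ \Longrightarrow\ \tau_{kl}>0,\qquad\text{for all }k,l\ge1.
\end{equation}
This holds for all elliptic curves but one. It also holds for all $A$ with $q\ge4g^2$, a bound which is sharp for square $q$.

Modules attached to towers of graphs are studied in the Iwasawa theory of graphs, for example in \cite{Gonet, Kataoka, LM}. Those papers compute invariants of a given tower, while our problem is to construct a tower with a given module. For the module structure of $A(\f_{q^k})$, see \cite{Len, MS, Ryb}. The work closest to ours is that of Boyle and Handelman on nonnegative matrices. Condition (\ref{trace}) is their trace condition for the list $(1,\alpha_1^{-1},\dots,\alpha_{2g}^{-1})$, and by \cite{BH91} it characterizes when this list is the nonzero spectrum of a primitive matrix over $\z[1/p]$. Prescribing the module as well as the spectrum is the subject of their Generalized Spectral Conjecture. The cases proved in \cite{BH93} need further hypotheses, and they do not cover non-real eigenvalues with several eigenvectors, or non-real eigenvalues with trace zero. In \cite{BS} the conjecture is recorded as open even over $\re$. Both situations occur for abelian varieties, so we give a direct construction.

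The paper is arranged as follows. In Section 2 we extend Musiker's theorem to all towers, and from cyclotomic to general polynomials, and we find the kernels as modules (Theorem \ref{kernel}). Section 3 reviews the Frobenius map. In Section 4 we state the main theorem and prove that (\ref{trace}) is necessary, and in Section 5 we build the towers. Section 6 asks whether the $p$-groups can be removed. We show that $K(G_k)\cong A(\f_{q^k})$ for all $k$ is in general impossible (Proposition \ref{noexact}), but that for $q\ge q_0(g)$ every $A$ has a tower with $K(G_k)\cong A(\f_{q^k})/\langle P\rangle$ for a single rational point $P$ (Theorem \ref{exact}). Our proof gives no explicit value of $q_0(g)$. For elliptic curves with $q\ge23$, we write down graphs on at most two vertices for which $|\Ker Cyc_d(\rho)|$ is $ECyc_d(q,N_1)$ itself (Corollary \ref{small}).

\section{Chip-Firing on Towers of Graphs}

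Let $G$ be a finite digraph with vertex set $V$, in which loops and multiple edges are allowed. Give each edge $e$ an integer $\omega(e)$, its \emph{voltage}. The cover $G_k$ has vertex set $V\times\z/k\z$, and an edge from $(v,j)$ to $(w,j+\omega(e))$ for each edge $e$ from $v$ to $w$. The rotation $\rho$ sends $(v,j)$ to $(v,j+1)$. We consider two kinds of \emph{towers} $\{G_k\}$.
\begin{enumerate}
\item In a \emph{tower with a hub}, $G$ has one more vertex, which can be reached from every $v\in V$. It has a single copy in each $G_k$, where it serves as the bank.
\item In a \emph{hubless tower}, every $G_k$ is strongly connected.
\end{enumerate}

Let $R=\z[x,x^{-1}]$, and write $x^jv$ for a chip at $(v,j)$. Firing $v$ subtracts the row vector
$$L_v=\sum_{e:\,v\to w}\big(v-x^{\omega(e)}w\big)\in R^V,$$
where the hub is read as $0$. These rows form the Laplacian $L(x)$. We put
$$\Delta=\det L,\qquad M=R^V/R^VL.$$
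Thus $M/(x^k-1)M$ is the group of configurations on $G_k$ modulo firings, and $x$ acts on it as $\rho$. With a hub, this is the critical group $K(G_k)$. Without a hub, firing preserves the total number of chips, called the degree, and $K(G_k)$ is the subgroup of degree zero. It is the quotient of the critical group with any chosen bank by the firing of that bank. In particular it is finite, and for undirected graphs it is the usual critical group.

Repeating a configuration periodically, that is, multiplying by $(x^{kl}-1)/(x^k-1)$, gives \emph{transition maps} $K(G_k)\to K(G_{kl})$. We denote the direct limit by $K(\overline G)$. To treat both kinds of towers together we use the following notation.
$$\begin{array}{l|cccc}
&h&s_k&M^0&M'\\ \hline
\text{with a hub}&\Delta&x^k-1&M&M\\
\text{hubless}&\Delta/(1-x)&1+x+\dots+x^{k-1}&\text{degree zero part of }M&(x-1)M
\end{array}$$
In both cases $K(G_k)=M^0/s_kM'$.

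\begin{Thm}\label{kernel}
For any tower, and any $\phi\in R$ having no common factor with $h$, the map $\phi(\rho)$ is surjective on $K(\overline G)$, and
$$\Ker\phi(\rho)\cong M'/\phi M',\qquad|\Ker\phi(\rho)|=|R/(\phi,h)|.$$
In particular $|\Ker Cyc_d(\rho)|=\prod_\zeta|h(\zeta)|$, where $\zeta$ runs over the primitive $d$th roots of unity, whenever this product is nonzero.
\end{Thm}

\begin{proof}
The ring $R$ is a two-dimensional unique factorization domain, and two coprime elements generate an ideal of finite index. Since $(M/(x^k-1)M)\otimes\mathbb C$ is the sum of the cokernels of $L(\zeta)$ over $\zeta^k=1$, the finiteness of $K(G_k)$ shows that $\Delta\ne0$ and that $\Delta$ is coprime to $s_k$.

No nonzero element of $M$ is killed by two coprime elements $a,b$. Indeed, if $ay,by\in R^VL$, then $\Delta$ divides $ay\,\mathrm{adj}(L)$ and $by\,\mathrm{adj}(L)$. Hence it divides $y\,\mathrm{adj}(L)$, and $y\in R^VL$. It follows that each $s_k$ is injective on $M$, and that $M$ has no nonzero finite submodule.

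Let $S$ be the multiplicative set generated by the $s_k$. Dividing by $s_k$ identifies $K(G_k)$ with $s_k^{-1}M^0/M'$, and turns the transition maps into inclusions. Every finite $R$-module is killed by some $s_k$, for if it is killed by $x^j-1$ and by a positive integer $a$, we may take $k=ja$. The modules $M^0/M'$ and $s^{-1}M'/M'$, for $s\in S$, are finite. Therefore
\begin{equation}\label{limit}
K(\overline G)=S^{-1}M'/M'.
\end{equation}

At a prime of height one, the length of $M$ is the valuation of $\Delta$. In the hubless case $M/M'\cong\z\oplus K(G_1)$. So in both cases $M'$ and $R/(h)$ have the same length at every prime of height one. Hence $\phi$ has finite kernel and cokernel on $M'$, and the kernel must be zero. It follows that $\phi$ is bijective on $S^{-1}M'$. The snake lemma applied to (\ref{limit}) now gives the surjectivity and the isomorphism.

Finally, the ratio $|\mathrm{coker}\,\phi|/|\Ker\phi|$ is multiplicative in exact sequences, and it equals $1$ on finite modules. By taking filtrations with quotients $R/\mathfrak p$, $\mathfrak p$ prime, we see that it has the same value on $M'$ as on $R/(h)$. That value is $|R/(\phi,h)|$.
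\end{proof}

The wheels $W_k(q,t)$ come from one vertex with a loop of voltage $1$, with $q$ loops of voltage $-1$, and with $t$ edges to the hub. For them Theorem \ref{kernel} reads
$$\Ker\phi(\rho)\cong R\big/\big(\phi,\ x^2-(1+q+t)x+q\big).$$
Taking $\phi=Cyc_d$ and counting elements recovers \cite[Theorem 8]{Mus}.

\section{The Frobenius Map on Abelian Varieties}

From now on $A$ is an abelian variety of dimension $g\ge1$ over $\f_q$, of characteristic $p$, and $n=2g$. We use the following standard facts; see \cite{Mum} and \cite[Section 2]{Ryb}.

The Frobenius map is annihilated by a squarefree integer polynomial. Its characteristic polynomial on the Tate module $T_\ell(A)$, for $\ell\ne p$, is a polynomial $f=\prod_{i=1}^n(x-\alpha_i)\in\z[x]$ independent of $\ell$. We have $|\alpha_i|=\sqrt q$, $f(0)=q^g$ and $f(1)=|A(\f_q)|$. For $\phi\in\z[x]$ we have $\deg\phi(\pi)=\prod\phi(\alpha_i)$. Taking $\phi$ linear shows that $f\ge0$ on $\re$. Over $\z_p$ we have $f=f_1f_2$, where $f_1$ is the characteristic polynomial of $\pi$ on $T_p(A)=\varprojlim A(\overline{\f_q})[p^j]$, the roots of $f_1$ are units, and $f_2$ is a power of $x$ modulo $p$.

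We let $x$ act on points as $\pi$. A family of maps indexed by $k$ is called \emph{compatible} if the maps are $R$-linear and commute with the transition maps, which for the groups $A(\f_{q^k})$ are the inclusions.

\begin{Lem}\label{lattice}
There is an integer matrix $\Pi$, diagonalizable over $\mathbb C$ and with characteristic polynomial $f$, such that $M_A=R^n/R^n(\Pi-xI)$ admits compatible isomorphisms
$$M_A/(x^k-1)M_A\cong A(\f_{q^k}).$$
If every $T_\ell(A)$ is a cyclic $\z_\ell[\pi]$-module, we may take $M_A=R/(f)$.
\end{Lem}

\begin{proof}
Let $x$ act semisimply on $\q^n$ with characteristic polynomial $f$, and choose a stable lattice $\Lambda$. For $\ell\ne p$ we have $\q_\ell^n\cong T_\ell(A)\otimes\q$ as $\q_\ell[x]$-modules. If $\ell$ also does not divide the discriminant of the minimal polynomial, then $\z_\ell[x]$ acts through a product of discrete valuation rings, so $\Lambda\otimes\z_\ell\cong T_\ell(A)$. We change $\Lambda$ at the finitely many other primes so that this holds for every $\ell\neq p$, and so that $\Lambda\otimes\z_p\cong T_p(A)\oplus T'$ with $T'$ killed by $f_2$. In the cyclic case, $\Lambda=\z[x]/(f)$ already has these properties. As $x^k-1$ is invertible on $T'$,
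$$A(\f_{q^k})=\bigoplus_\ell(\pi^k-1)^{-1}T_\ell(A)/T_\ell(A)\cong(x^k-1)^{-1}\Lambda/\Lambda\cong\Lambda/(x^k-1)\Lambda.$$
Take $\Pi$ to be the matrix of $x$ on $\Lambda$.
\end{proof}

We write $F=f/q^g=\prod(1-x/\alpha_i)$. The numbers $\tau_k$ of the introduction are then given by
\begin{equation}\label{gen}
(1-x)F(x)=\exp\bigg(-\sum_{k\ge1}\frac{\tau_k}{k}x^k\bigg).
\end{equation}

\section{A Correspondence between Abelian Varieties and Towers}

We can now state the main result.

\begin{Thm}\label{main}
For an abelian variety $A$ over $\f_q$, the following are equivalent.
\begin{enumerate}
\item[(a)] Condition (\ref{trace}) holds.
\item[(b)] There are a hubless tower, an integer $e$, and compatible surjections $K(G_k)\to A(\f_{q^k})$ whose kernels are all killed by $p^e$.
\item[(c)] There is a tower, with or without a hub, such that for infinitely many primes $\ell$ the $\ell$-torsion subgroups of $K(\overline G)$ and $A(\overline{\f_q})$ are isomorphic $R$-modules.
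\end{enumerate}
\end{Thm}

Under (b), the prime-to-$p$ parts of $K(G_k)$ and $A(\f_{q^k})$ are isomorphic for every $k$, and so are those of the limits. Thus (b) implies (c). Before proving the other implications we give some cases in which the condition is easy to decide.

\begin{Cor}\label{cases}
A tower as in Theorem \ref{main}(b) exists in each of the following cases.
\begin{enumerate}
\item $q\ge4g^2$.
\item $A$ is an elliptic curve other than $y^2+y=x^3$ over $\f_2$.
\item $A$ is the Jacobian of a curve $X$ with $\#X(\f_{q^k})\le2q^k$ for all $k$. This includes every hyperelliptic curve with two rational ramification points.
\end{enumerate}
No such tower exists for the curve excluded in (2), or for a Jacobian with $\#X(\f_{q^k})>2q^k+1$ for some $k$. For each square $q<4g^2$ there is an $A$ of dimension $g$ with no such tower.
\end{Cor}

\begin{proof}
We have $|\tau_k-1|\le2gq^{-k/2}$. If $q\ge4g^2$, this gives $\tau_1\ge0$ and $\tau_k>0$ for $k\ge2$. If $q$ is a square, there is an elliptic curve $E$ with $\pi=-\sqrt q$ by \cite{Wat}, and $E^g$ has $\tau_1=1-2g/\sqrt q$.

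For an elliptic curve write $f=x^2-ax+q$. By (1) we may assume $q\le3$. Then $|a|\le q$, so $\tau_1\ge0$. Also $\tau_k>0$ whenever $q^k>4$. The only value left is $\tau_2=a^2/4$ for $q=2$. So (\ref{trace}) fails exactly when $q=2$ and $a=0$, where $\tau_1=1$ and $\tau_2=0$. The only curve with these parameters is $y^2+y=x^3$.

For a Jacobian, the symmetry $\alpha\mapsto q/\alpha$ gives $q^k\tau_k=2q^k+1-\#X(\f_{q^k})$.
\end{proof}

\begin{proof}[Proof that (c) implies (a)]
Let $\ell$ be a large prime. By Theorem \ref{kernel}, the $\ell$-torsion of $K(\overline G)$ is $M'/\ell M'$. Up to a unit of $\f_\ell[x,x^{-1}]$, the characteristic polynomial of $x$ on $M/\ell M$ is $\Delta$. In the hubless case there is an exact sequence $0\to M'/\ell M'\to M/\ell M\to\f_\ell\to0$. So in both cases the characteristic polynomial on $M'/\ell M'$ is $h$, up to a unit. It agrees with $f$ modulo infinitely many primes, and hence
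\begin{equation}\label{hf}
h=cx^jf\qquad\text{for some integers $c\ne0$ and $j$.}
\end{equation}

Write $L=D-Y(x)$, where $D$ is the diagonal matrix of outdegrees. For $t>0$ let $\varrho(t)$ be the spectral radius of $D^{-1}Y(t)$. By the Perron--Frobenius theorem, $\varrho(t)=1$ implies $\Delta(t)=0$. A closed walk of negative total voltage forces $\varrho(t)\to\infty$ as $t\to0$, and one of positive voltage forces the same as $t\to\infty$.

Suppose first that no closed walk has negative voltage. Let $\mu(v)$ be the least voltage of a walk ending at $v$, and add $\mu(v)-\mu(w)$ to the voltage of each edge from $v$ to $w$. This only relabels the vertices of the $G_k$, and it makes all voltages nonnegative. Now $D^{-1}Y(z)$ has spectral radius less than $1$ for every complex $|z|<1$. With a hub this holds because $\varrho(1)<1$. Without one, it holds because $D^{-1}Y(1)$ is irreducible and stochastic, and some voltage is positive. So $\Delta$ has no zero in $|z|<1$, and $L(0)^{-1}$ is a nonnegative matrix. The matrix $B(x)=L(0)^{-1}(Y(x)-Y(0))$ has nonnegative coefficients, and
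$$-\log\frac{\Delta(x)}{\Delta(0)}=-\log\det(I-B(x))=\sum_{i\ge1}\frac{\tr B(x)^i}{i}.$$
With a hub, the coefficient of $x^k$ on the left is $(\tau_k-1)/k$, so all $\tau_k\ge1$. Without a hub it is $\tau_k/k$, so $\tau_k\ge0$. Moreover, if $x^k$ occurs in a diagonal entry of $B^i$, then $x^{kl}$ occurs in the same entry of $B^{il}$. This gives (\ref{trace}).

It remains to exclude closed walks of negative voltage. With a hub, such a walk and $\varrho(1)<1$ would give a zero of $\Delta$ in $(0,1)$, contrary to (\ref{hf}). Without a hub, $\varrho(t)$ is a simple eigenvalue. So $\varrho$ is analytic, and near a zero of $1-\varrho$ the function $\Delta$ is $1-\varrho$ times a nonvanishing continuous function. By (\ref{hf}) and $f\ge0$, the only sign change of $\Delta$ on $(0,\infty)$ is at $1$. Since $\varrho(1)=1$, the same is true of $1-\varrho$. Thus $\varrho\le1$ on one side of $1$, and closed walks of both signs cannot occur. If none had positive voltage, the previous paragraph with $x^{-1}$ in place of $x$ would show that $\Delta$ has no zero in $|z|>1$. But the $\alpha_i$ are such zeros.
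\end{proof}

\begin{Rem}\label{hubrem}
If a tower with a hub satisfies (c), then some closed walk has positive voltage, since $\Delta$ is not constant. Hence $\Delta$ has a zero in $(1,\infty)$, and $f(\sqrt q)=0$. So no variant of the wheel that keeps its hub can produce an ordinary elliptic curve.
\end{Rem}

\section{Construction of the Towers}

In this section we assume (\ref{trace}) and prove (b). We first build a Laplacian with determinant $(1-x)F$ whose entries are real power series. We then approximate it by a polynomial matrix with the correct cokernel. The approximation spoils the signs of the coefficients in every row but one, and we use that row to repair the others. Put $\cO=\z[1/p]$.

\subsection{A Factorization into Power Series}

Factorizations of the following kind were used by Kim, Ormes and Roush \cite{KOR}. The use of high roots to obtain coefficients of one sign is due to Laffey, Loewy and \v Smigoc \cite{LLS}.

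\begin{Lem}\label{factor}
There are integers $J\ge1$ and $m>n$, a number $0<\theta<1$, and a factorization $(1-x)F=d_0d_1\cdots d_m$ into real power series with constant term $1$, such that the following hold.
\begin{enumerate}
\item $d_0\equiv1\pmod{x^J}$, and for $k\ge J$ the coefficient of $x^k$ in $-d_0$ lies between two fixed positive multiples of $\theta^k$.
\item For $i\ge1$, the coefficients of $d_i$ in degrees less than $J$ lie in $\cO$, and $1-d_i(x/\theta)$ has nonnegative coefficients with sum at most $1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $\tau_k\to1$, we can choose $J$ with $\tau_k>0$ for $k\ge J$. For a series $H$ with constant term $1$, define $\tau_k(H)$ as in (\ref{gen}).

We start with $H=(1-x)F$ and remove its terms of degree $k=1,\dots,J-1$ in turn. Suppose that $H\in1+x^k\cO[[x]]$, that $\tau_j(H)\to1$, and that for $j\ge k$ the number $\tau_j(H)$ is positive or zero according as $\tau_j$ is. The coefficient of $x^k$ in $H$ is $-\tau_k(H)/k$. If it is nonzero, put $\gamma=\tau_k(H)/(kp^a)\in\cO$ and divide $H$ by $(1-\gamma x^k)^{p^a}$. This lowers $\tau_{kl}(H)$ by $\tau_k(H)\gamma^{l-1}$ for each $l\ge1$, and changes no other $\tau_j(H)$. By (\ref{trace}) the numbers $\tau_{kl}(H)$ were positive, and they tend to $1$. So for large $a$ we have $\gamma<1$, and those with $l\ge2$ remain positive.

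After dividing by finitely many such binomials we have $H\equiv1\pmod{x^J}$ and $\tau_k(H)>0$ for $k\ge J$. Also $H=(1-x)F_1$, where $F_1$ is rational with no zero or pole in a disk $|x|\le1/\kappa$, for some $\kappa<1$.

For small $\epsilon>0$, consider the two series $H(x)^\epsilon$ and $H(x)/H((1-\epsilon)x)$. Each is a product $\Phi\Psi$, where $\Psi=1+\sum\psi_jx^j$ comes from $F_1$, and
$$\Phi=1-\sum_{k\ge1}\beta_kx^k\quad\text{is}\quad(1-x)^\epsilon\quad\text{or}\quad\frac{1-x}{1-(1-\epsilon)x}.$$
Below, implied constants do not depend on $\epsilon$, $j$ or $k$. Cauchy's estimate gives $\psi_j=O(\epsilon\kappa^j)$. In both cases $\beta_1=\epsilon$. The ratio $\beta_{k+1}/\beta_k$ is $(k-\epsilon)/(k+1)\ge k^2/(k+1)^2$ in the first case, and $1-\epsilon$ in the second. Hence $\beta_{k-j}=O(\kappa^{-j/2}\beta_k)$ for $0\le j<k$, and in particular $\epsilon=O(\kappa^{-k/2}\beta_k)$. The coefficient of $x^k$ in $\Phi\Psi$ is therefore
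$$-\beta_k+\psi_k-\sum_{0<j<k}\beta_{k-j}\psi_j=-\beta_k\big(1+O(\kappa^{k/2})+O(\epsilon)\big).$$
So there is a $k_1$ such that, for all small $\epsilon$ and all $k\ge k_1$, this coefficient lies in $[-2\beta_k,-\beta_k/2]$. For $J\le k<k_1$ the coefficients of the two series are $-\epsilon\tau_k(H)/k+O(\epsilon^2)$ and $-\epsilon\tau_k(H)+O(\epsilon^2)$, which are negative for small $\epsilon$. For $0<k<J$ they vanish.

Take $1/\epsilon$ to be a large integer, and let $\theta=1-\epsilon$. Put $d_0=H(x)/H(\theta x)$, which satisfies (1). The other factors are the binomials and $1/\epsilon$ copies of $H(\theta x)^\epsilon$. The binomials satisfy (2) once $\theta$ is close to $1$. The remaining factors satisfy (2) because $H^\epsilon>0$ on $[0,1)$.
\end{proof}

Fix $r$ with $1<r<\min(1/\theta,\sqrt q)$ and $1/r\in\cO$. Put $\|\sum c_kx^k\|_r=\sum|c_k|r^k$, and let the norm of a vector be the sum of the norms of its entries. Let $\cB$ be the ring of real power series of finite norm whose coefficients in degrees less than $J$ lie in $\cO$. It contains the $d_i$, and $F$ is one of its units.

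\begin{Lem}\label{dense}
Every $U\in SL_m(\cB)$ is a limit of matrices in $SL_m(\cO[x])$ that are congruent to $U$ modulo $x^J$.
\end{Lem}

\begin{proof}
This is clear for an elementary matrix, because $\cO$ is dense in $\re$. So it suffices to write $U$ as a product of elementary matrices over $\cB$. Recall that a diagonal matrix of determinant $1$ is such a product, over any commutative ring.

Since $\cO$ is Euclidean, we may assume that $U(0)=I$. Gaussian elimination over $\cO[x]/(x^J)$ then meets only unit pivots, so we may assume that $U\equiv I\pmod{x^J}$. The path $t\mapsto U(tx)$, $0\le t\le1$, is continuous in norm and joins $I$ to $U$. Hence $U$ is a product of matrices in $SL_m(\cB)$ which are congruent to $I$ modulo $x^J$ and as close to $I$ as we like. For these matrices, Gaussian elimination meets only pivots that are units of $\cB$.
\end{proof}

\subsection{From Power Series to Graphs}

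\begin{proof}[Proof that (a) implies (b)]
The vertices will be $v_0,\dots,v_m$. Let $\mathcal F$ be the module of vectors in $\cB^{m+1}$ whose entries sum to zero at $x=1$. If $c\in\cB$ and $c(1)=0$, then $c/(1-x)$ lies in $\cB$ and has norm at most $\|c\|_r/(r-1)$. Hence $\mathcal F$ has the $\cB$-basis
$$u=(1-x)v_0,\qquad e_i=v_i-v_0\quad(1\le i\le m).$$
We write $\det'$ for the determinant with respect to this basis. It is the ordinary determinant divided by $1-x$.

\smallskip
\emph{Step 1: a Laplacian of power series.} For $i\ge1$, Lemma \ref{factor}(2) shows that $d_i(1)>0$, and by induction on $k$ that the coefficient of $x^k$ in $1/d_i$ lies in $[0,\theta^k]$. Choose $w_i\in\cB$ with $w_i(1)=d_i(1)$, whose coefficients are all positive and are $O((\theta/2)^k)$. Let $\delta$ be a power of $1/p$, and define $\gamma=\sum\gamma_kx^k$ by
$$1-\gamma=d_0+\delta x^J\sum_{i=1}^m w_i/d_i.$$
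We have $d_0(1)=0$, and so $d_0(r)<0$. By Lemma \ref{factor}(1) we can therefore fix $\delta$ so small that $\gamma_k>0$ for all $k\ge J$, and $\gamma(r)>1$. Note that $\gamma_k=0$ for $k<J$, and $\gamma(1)=1-m\delta$. The rows
$$\lambda_0=(1-\gamma)v_0-\delta x^J\sum_{i=1}^mv_i,\qquad\lambda_i=d_iv_i-w_iv_0\quad(1\le i\le m)$$
lie in $\mathcal F$. Their determinant is $d_0d_1\cdots d_m$, so $\det'(\lambda_0,\dots,\lambda_m)=F$.

\smallskip
\emph{Step 2: the relations we want.} Let $\Gamma\subset\z[x]^{m+1}$ be the $\z[x]$-module with the following basis: the vector $u$, the vector $e_1+\dots+e_m$, the $n$ rows of $\Pi-xI$ written in terms of $e_1,\dots,e_n$, and the vectors $e_i$ with $n<i<m$. This basis has $\det'=\pm f$, and
\begin{equation}\label{target}
R^{m+1}/R\Gamma=\z v_0\oplus M_A,
\end{equation}
where $x$ acts trivially on $\z v_0$ and $M_A$ is the part of degree zero.

\smallskip
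\emph{Step 3: approximation.} Choose a polynomial $\gamma'\in x^J\cO[x]$ close to $\gamma$, with nonnegative coefficients and $\gamma'(1)=1-m\delta$. To do so, truncate $\gamma$, approximate its coefficients, and adjust the positive coefficient of $x^J$. Put
$$\sigma=(1-\gamma')v_0-\delta x^J\sum_{i=1}^mv_i=a(x)u-\delta x^J(e_1+\dots+e_m).$$
Here $a\in\cO[x]$ and $a(0)=1$, so $a$ and $\delta x^J$ generate the unit ideal of $\cO[x]$. Hence $\sigma$ extends to an $\cO[x]$-basis $\sigma,\mu_1,\dots,\mu_m$ of $\Gamma[1/p]$. After scaling $\mu_1$ by a unit of $\cO$, this basis has $\det'=F$. It is therefore also a $\cB$-basis of $\mathcal F$.

Let $F^*=\det'(\sigma,\lambda_1,\dots,\lambda_m)$. Then $F^*\equiv F\pmod{x^J}$, and $F^*\to F$ as $\gamma'\to\gamma$. For $\gamma'$ close to $\gamma$, put $\lambda_1^*=(F/F^*)\lambda_1$, and put $\lambda_i^*=\lambda_i$ for $i\ge2$. Now $\det'(\sigma,\lambda_1^*,\dots,\lambda_m^*)=F$, so
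$$\lambda_i^*=b_i\sigma+\sum_jU_{ij}\mu_j\qquad\text{with }b_i\in\cB,\quad U\in SL_m(\cB).$$
Approximate $U$ by Lemma \ref{dense}, and approximate each $b_i$ by an element of $\cO[x]$ congruent to it modulo $x^J$. We obtain an $\cO[x]$-basis $\sigma,\lambda_1',\dots,\lambda_m'$ of $\Gamma[1/p]$ which is congruent to $\lambda_0,\dots,\lambda_m$ modulo $x^J$, and which is as close to it as we like.

\smallskip
\emph{Step 4: repairing the signs.} The following constants depend only on Step 1. Since $\gamma(r)>1$, we can fix $J'>J$ and $0<c<\delta$ with $\sum_{k\le J'}\gamma_kr^k>1+c$. Fix a positive $\eta\in\cO$ such that the coefficients of all the $w_i$ in degrees less than $J'$ exceed $2\eta$. Now carry out Step 3 so accurately that
$$\sum_{k\le J'}\gamma'_kr^k>1+c,\qquad\gamma'_J>0,\quad\gamma'_{J+1}>0,\qquad\|\lambda_i'-\lambda_i\|_r<c\eta.$$
Thus a coefficient of $\lambda_i'-\lambda_i$ in degree $k$ is less than $c\eta r^{-k}$, and it is zero if $k<J$. Let $T$ exceed $J'$ and the degrees of all the $\lambda_i'$, and put
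$$\xi=\eta\sum_{k=0}^T(x/r)^k\,\sigma,\qquad\lambda_i''=\lambda_i'+\xi.$$
We claim that all coefficients of $\lambda_i''$ are nonpositive, except for that of $x^0v_i$.

Consider $x^kv_j$ with $j\ge1$. Its coefficient in $\xi$ is never positive, and for $J\le k\le T$ it equals $-\eta\delta r^{J-k}<-c\eta r^{-k}$. This outweighs the error in that range. For $k<J$ there is no error, and for $k>T$ the coefficient in $\lambda_i'$ is zero.

Next consider $x^kv_0$. For $k\le T$ its coefficient in $\xi$ is $\eta r^{-k}(1-\sum_{j\le k}\gamma'_jr^j)$. For $k<J'$ this is at most $\eta$, so the coefficient in $\lambda_i''$ is less than $-2\eta+\eta+\eta=0$. For $J'\le k\le T$ it is less than $-c\eta r^{-k}$, which outweighs the error. For $k>T$ the coefficient in $\xi$ is nonpositive and that in $\lambda_i'$ is zero. This proves the claim.

\smallskip
\emph{Step 5: the graph.} The vectors $\sigma,\lambda_1'',\dots,\lambda_m''$ still form a basis of $\Gamma[1/p]$. Multiply them by a power of $p$ so that they lie in $\Gamma$. They now have integer coefficients with the signs of a Laplacian, and the entries of each sum to zero at $x=1$. So they are the rows $L_{v_0},\dots,L_{v_m}$ of a digraph $G$ with voltages. There are edges in both directions between $v_0$ and each $v_i$, and $v_0$ has loops of voltages $J$ and $J+1$. Hence every $G_k$ is strongly connected.

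The rows span a submodule of $\Gamma$ which contains $p^e\Gamma$ for some $e$. By (\ref{target}) we get a surjection $M\to\z v_0\oplus M_A$ which preserves degrees and has kernel killed by $p^e$. Reducing modulo $x^k-1$, taking the parts of degree zero, and applying Lemma \ref{lattice} gives (b).
\end{proof}

\section{Exact Group Presentations}

One would like to have $e=0$ in Theorem \ref{main}. The next result, with $P=0$, shows that this never happens. By Remark \ref{hubrem}, a hub does not help either, unless $f(\sqrt q)=0$.

\begin{Prop}\label{noexact}
Suppose that a hubless tower has compatible isomorphisms $K(G_k)\cong A(\f_{q^k})/\langle P\rangle$, where $P\in A(\f_q)$. Then $P$ has order at least $2g+1$.
\end{Prop}

\begin{proof}
Condition (c) holds. So, as in Section 4, we may assume that all voltages are nonnegative and that $\Delta=c(1-x)f$. If a prime $\ell$ divided $c$, then $M/\ell M$ would have positive rank over $\f_\ell[x,x^{-1}]$, and $K(G_k)$ would need at least $k-1$ generators. But $A(\f_{q^k})$ needs at most $2g$. So $c=\pm1$.

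Let $\omega_v$ be the sum of the voltages of the edges leaving $v$. Then $\sum\omega_v\ge\deg\Delta=2g+1$. Let $t_v$ be the principal minor of $L(1)$ obtained by deleting $v$. It is the order of the critical group of $G_1$ with bank $v$, so $t_v\ge|K(G_1)|$. Every row of $\mathrm{adj}\,L(1)$ equals $(t_v)_{v\in V}$, and differentiating the determinant gives
$$|A(\f_q)|=|\Delta'(1)|=\sum_vt_v\omega_v\ge(2g+1)\,|K(G_1)|.\qedhere$$
\end{proof}

Over large fields, one rational point is all that has to be given up.

\begin{Thm}\label{exact}
For each $g$ there is a $q_0(g)$ with the following property. For every abelian variety $A$ of dimension $g$ over $\f_q$ with $q\ge q_0(g)$, there are a hubless tower, a point $P\in A(\f_q)$, and compatible isomorphisms
$$K(G_k)\cong A(\f_{q^k})/\langle P\rangle\qquad(k\ge1).$$
In particular $K(\overline G)\cong A'(\overline{\f_q})$ for the isogenous variety $A'=A/\langle P\rangle$.
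\end{Thm}

\subsection{Dominant Presentations}

In this section $r\ge1$ is no longer fixed. A polynomial vector $z$ is \emph{$(r,\epsilon)$-concentrated} at a basis vector $y$ if $\|z-dy\|_r<\epsilon d$, where $d$ is the coefficient of $x^0y$ in $z$. An $N$-by-$N$ matrix over $\z[x]$ is \emph{dominant} if, for each $i$, its $i$th row is $(N+2,\frac1{N+2})$-concentrated at the $i$th basis vector.

\begin{Lem}\label{dominant}
If $Z$ is dominant, there is a hubless tower on $N+1$ vertices with $M^0\cong R^N/R^NZ$. If $Z$ presents $M_A$, this tower satisfies the conclusion of Theorem \ref{exact}.
\end{Lem}

\begin{proof}
Take vertices $v_0,\dots,v_N$, and again put $u=(1-x)v_0$ and $e_i=v_i-v_0$. Write the rows $Z_i$ in terms of the $e_j$, and let $r=N+2$. The row of $v_0$ will be
$$\sigma=u-\sum_{j\ge1}e_j=(N+1-x)v_0-\sum_{j\ge1}v_j.$$
Fix $i\geq1$ and let $d=Z_{ii}(0)$. Let $c_k$ be the sum of the absolute values of the coefficients of $x^ke_1,\dots,x^ke_N$ in $Z_i-de_i$, and put $\eta_k=\sum_{j\ge k}c_jr^{j-k}$. Then $c_k\le\eta_k$ and $r\eta_k\le\eta_{k-1}$, and dominance says that $r\eta_0<d$. The row of $v_i$ will be $Z_i+\sum_k\eta_kx^k\sigma$.

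In this row, the coefficient of any $x^kv_j\ne v_i$ with $j\ge1$ is at most $c_k-\eta_k\le0$. The coefficient of $x^kv_0$ is at most $r\eta_k-\eta_{k-1}\le0$ for $k\ge1$, and at most $r\eta_0-d<0$ for $k=0$. So these rows form a Laplacian. Its covers are strongly connected, since $v_0$ has a loop of voltage $1$ and edges to and from every other vertex.

The vectors of degree zero have the $R$-basis $\sigma,e_1,\dots,e_N$, so $M^0\cong R^N/R^NZ$. Finally $(x^k-1)M=(x^k-1)M^0+Rs_ku$. If $M^0=M_A$, let $P\in A(\f_q)$ be the class of $u$. Then $s_ku$ represents the same point in $A(\f_{q^k})$, and the last assertion follows.
\end{proof}

Before turning to general $A$, we record what small graphs achieve.

\begin{Cor}\label{small}
Suppose that $q\ge441g^2$, or that $g=1$ and $q\ge23$. Then there is a hubless tower on at most two vertices with
$$|\Ker Cyc_d(\rho)|=|\Ker Cyc_d(\pi)|\qquad\text{for all }d\ge1.$$
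If every $T_\ell(A)$ is a cyclic $\z_\ell[\pi]$-module, then $K(\overline G)\cong A(\overline{\f_q})$ as $R$-modules.
\end{Cor}

\begin{proof}
We find a tower with $M\cong R/((1-x)f)$. If $q\ge441g^2$, then $\|F-1\|_3\le e^{2/7}-1<1/3$. So the $1$-by-$1$ matrix $(f)$ is dominant, and we use Lemma \ref{dominant}. Here $M$ is cyclic because $v_1=(2-x)v_0$ in $M$.

For $g=1$ we have $(1-x)f=q-(q+a)x+(a+1)x^2-x^3$, where $a=q+1-N_1$. If $a<0$, this polynomial is itself the Laplacian of a graph with one vertex. If $a\ge0$, we take
$$L=\left[\begin{matrix}2-x&-1\\-(q-2a-4)-x^3&\ q-a-2-(a+1)x\end{matrix}\right].$$
This has determinant $(1-x)f$. It is a Laplacian because $q\ge23$ and $a\le\lfloor2\sqrt q\rfloor$ give $q\ge2a+4$. In both cases there is a loop of voltage $1$, so the covers are strongly connected.

Now $h=f$ and $M'\cong R/(f)$. By Theorem \ref{kernel}, $|\Ker Cyc_d(\rho)|=\prod_\zeta|f(\zeta)|$, which is the degree of the separable isogeny $Cyc_d(\pi)$. In the cyclic case, (\ref{limit}) and Lemma \ref{lattice} identify both limits with $(R/(f))\otimes\q/\z$.
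\end{proof}

\subsection{Abelian Varieties over Large Fields}

It remains to show that $M_A$ has a dominant presentation when $q$ is large. We use reduced bases \cite{LLL}. Every Euclidean lattice of rank $n$ has a basis $e_1,\dots,e_n$ whose Gram--Schmidt coefficients are at most $1/2$ in absolute value, and whose Gram--Schmidt vectors satisfy $|e_i^*|\le|e_i|\le C|e_j^*|$ for $i\le j$. In particular $\prod|e_i|$ is at most $C^n$ times the covolume. Here $C$ and the implied constants below depend only on $n$.

\begin{Lem}\label{reduced}
In Lemma \ref{lattice} we may choose $\Pi$ so that all entries of $\Pi^{-1}$ are $O(1)$, and those on or above the diagonal are $O(q^{-1/2})$.
\end{Lem}

\begin{proof}
Choose an inner product for which $\Pi/\sqrt q$ is an isometry, and take a reduced basis of $\Lambda$. It differs from its Gram--Schmidt basis by a bounded lower unitriangular matrix. So it suffices to prove the bounds in the Gram--Schmidt basis. There the $(j,i)$ entry of $\Pi^{-1}$ is
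$$\frac{\langle e_j^*\Pi^{-1},e_i^*\rangle}{|e_i^*|^2}=\frac{\langle e_j^*,e_i^*\Pi\rangle}{q\,|e_i^*|^2},$$
which has absolute value at most $|e_j^*|/(\sqrt q\,|e_i^*|)$. For $j\le i$ this is $O(q^{-1/2})$. Suppose that $j>i$ and that the entry is nonzero. Then for some $l\le i$ the lattice vector $e_l\Pi$ is outside the span of $e_1,\dots,e_{j-1}$. Its length is therefore at least $\min_{k\ge j}|e_k^*|\ge|e_j^*|/C$. Its length is also $\sqrt q\,|e_l|\le C\sqrt q\,|e_i^*|$. So the entry is at most $C^2$ in absolute value.
\end{proof}

Some relations of $M_A$ may stay bounded as $q$ grows. The next lemma makes them concentrated by changing the generators. Let $X$ be a $\z[x]$-module such that $X\otimes\re$ is free of rank $m\ge1$ over $\re[x]$. Call a basis $\beta_1,\dots,\beta_m$ of $X\otimes\re$ \emph{attainable} if there is an $N$ with the following property. For all $r\ge1$ and $\epsilon>0$, the module $X$ has a presentation with $N$ generators and $N-m$ relations, the relations are $(r,\epsilon)$-concentrated at distinct generators, and the $m$ unused generators $y_i$ satisfy
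\begin{equation}\label{attain}
y_i=t_i\Big(\beta_i+\sum_jE_{ij}\beta_j\Big)\ \text{ in }X\otimes\re,\qquad t_i\in\re^\times,\quad\sum_j\|E_{ij}\|_r<\epsilon.
\end{equation}

\begin{Lem}\label{moves}
Suppose that $X$ is obtained from $\z[x]^m$, $m\geq 1$, by finitely many steps, each of which adjoins a generator $z$ and a relation $dz=w$, where $d$ is a positive integer and $w$ lies in the previous module. Then every basis of $X\otimes\re$ is attainable, and we may take $t_1=\dots=t_m>0$.
\end{Lem}

\begin{proof}
Each operation below adds a number of generators that does not depend on $r$ and $\epsilon$.

The standard basis of $\z[x]^m$ is attainable. When $z$ is adjoined, we use the generator $z'=z+ay_1$ instead, for a large integer $a$. The new relation $day_1+w-dz'$ is then concentrated at $y_1$. Since $z'/a\to y_1$ as $a\to\infty$, the generator $z'$ can take the place of $y_1$. So some basis of $X\otimes\re$ is attainable.

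The group $GL_m(\re[x])$ is generated by constant diagonal matrices and elementary matrices. The former only rescale the $t_i$ and the errors. To replace $\beta_i$ by $\beta_i+b\beta_j$, where $b\in\re[x]$, adjoin generators $y_j'$ and $y_i'$ with the relations
$$ay_j-y_j',\qquad a'y_i+b'y_j'-y_i'.$$
Here $b'\in\z[x]$ is obtained by rounding the coefficients of $a't_ib/(at_j)$. If we take the integer $a$ large and then the integer $a'$ much larger, these relations are concentrated at $y_j$ and $y_i$. Moreover $y_i'/(a't_i)\to y_i/t_i+by_j/t_j$, and this limit is as close to $\beta_i+b\beta_j$ as we like. So the new basis is attainable.

Finally, to make the $t_i$ equal, take a large $t>0$ and adjoin generators $y_i'=a_iy_i$, where $a_i$ is the integer nearest to $t/t_i$. With the appropriate sign, each of these relations is concentrated at $y_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
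Suppose that the theorem fails for $g$. By Lemma \ref{dominant}, there is a sequence of abelian varieties of dimension $g$, with $q\to\infty$, for which $M_A$ has no dominant presentation. For each of them choose $\Pi$ as in Lemma \ref{reduced}, and put $B=\Pi^{-1}$. Let $b_1,\dots,b_n$ be a reduced basis of $\z^n\Pi$ for the standard inner product. The vectors $b_i(I-xB)$ are obtained from the rows of $\Pi-xI$ by a unimodular transformation, so they present $M_A$.

We pass to a subsequence and renumber the $b_i$ so that the following hold. The matrices $B$ converge to a strictly lower triangular matrix $B_\infty$. For $i\le s$, the integer vectors $b_i$ and $b_iB=b_iB_\infty$ are constant. For $i>s$ we have $|b_i|\to\infty$ and $b_i/|b_i|\to b_i^\infty$. The covolume $q^g$ is unbounded, so $s<n$. Since the bases are reduced, $b_1,\dots,b_s,b_{s+1}^\infty,\dots,b_n^\infty$ is a basis of $\re^n$.

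Let $X$ be the quotient of $\z[x]^n$ by the $s$ constant relations $b_i(I-xB_\infty)$. After integer row operations on these relations, the last nonzero coordinates of $b_1,\dots,b_s$ are positive and lie in distinct positions. As $B_\infty$ is strictly lower triangular, each relation then expresses a positive multiple of a generator in terms of earlier generators. So Lemma \ref{moves} applies to $X$, with $m=n-s$.

Since $I-xB_\infty\in GL_n(\re[x])$, the images $\beta_i$ of $b_i^\infty(I-xB_\infty)$, for $i>s$, form a basis of $X\otimes\re$. Take the number $N$ given by Lemma \ref{moves} for this basis. Fix a presentation of $X$ with $r=N+2$, with $\epsilon=1/(8r)$, and with all $t_i$ equal to $t>0$. We index its unused generators $y_i$ by $i>s$. By (\ref{attain}), for every $l$,
$$t\beta=\sum_{k<l}(-E)^ky+(-E)^lt\beta.$$
In the last term, substitute any fixed lift of $\beta$ to $\re[x]^N$, and take $l$ large. This gives lifts $\tilde\beta_i\in\re[x]^N$ of the $\beta_i$ with $\|t\tilde\beta_i-y_i\|_r<2\epsilon$. So $\tilde\beta_i$ is $(r,1/r)$-concentrated at $y_i$.

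We now add the remaining relations of $M_A$. Fix a linear map $\z[x]^n\to\z[x]^N$ that induces the identity on $X$, and let $z_i$ be the image of $b_i(I-xB)$ for $i>s$. Then $z_i/|b_i|$ converges in norm to a lift of $\beta_i$. Hence
$$\tilde\beta_i=\lim\frac{z_i}{|b_i|}+\sum_jc_{ij}Z_j,$$
where the $Z_j$ are the fixed relations of $X$, and $c_{ij}\in\re[x]$. Let $c_{ij}'\in\z[x]$ be obtained by rounding $|b_i|c_{ij}$, and put $z_i'=z_i+\sum_jc_{ij}'Z_j$. Then $z_i'/|b_i|\to\tilde\beta_i$, so $z_i'$ is eventually $(r,1/r)$-concentrated at $y_i$. The $Z_j$ and the $z_i'$ then form a dominant presentation of $M_A$, which is a contradiction.
\end{proof}

Theorem \ref{main} settles the correspondence away from $p$ over every finite field. For the exact form in Theorem \ref{exact} we do not have a criterion over small fields. Corollary \ref{cases} shows that $q_0(g)$ must exceed every square prime power below $4g^2$, and the proof of Corollary \ref{small} shows that $441g^2$ suffices for varieties with cyclic Tate modules.

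\begin{Ques}
Does Theorem \ref{exact} hold with $q_0(g)=O(g^2)$?
\end{Ques}

\end{document}
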